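\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calM}{\mathcal M}
\newcommand{\calA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Absorption in Inhomogeneous Particle Systems]{Absorption in Inhomogeneous Particle Systems: Decay Rates, Criticality, and Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in any local interacting particle system with an absorbing state, the maximal probability that a site can still be active at time $t$ either decays exponentially or is at least $c/t$. The power of $t$ is optimal, and no translation invariance, additivity, or bound on volume growth is needed. For attractive absorbing systems on $\bbZ^d$ this replaces the threshold $t^{-d}$ in Holley's dichotomy by $t^{-1}$ and yields the mean-field bound on the density at the critical point. In the exponential case we show that the extinction time of a finite system lies within a bounded distance of its median, uniformly in the size of the system. The dichotomy also holds for probabilistic cellular automata.
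\end{abstract}

\maketitle

\section{Introduction and Results}\label{S1}

This paper is about the speed at which interacting particle systems fall into an absorbing state. The systems are Markov processes $\eta_t\in S^V$ with generator
\begin{equation}\label{1.1}
L\varphi(\eta)=\sum_{m\in\calM} r_m\big[\varphi(m(\eta))-\varphi(\eta)\big],
\end{equation}
and they serve as models of epidemics, populations, and catalytic reactions. Here $V$ is a countable set of sites and $S$ is a finite set of at least two states, one of which is called $0$. A site in any other state is {\it active}. The countable family $\calM$ consists of maps $m:S^V\to S^V$, applied at rates $r_m\ge0$. Each $m$ has a finite non-empty {\it support} $D_m\subseteq V$: it changes only the coordinates in $D_m$, and their new values depend only on the old values in $D_m$.

The examples we have most in mind are {\it cooperative} ones, in which several active sites are needed to activate another. Among these are the quadratic and threshold contact processes and Toom's rule with deaths. Our main results, however, require only the following two hypotheses.

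\medskip
{\it (H1): There is $k\ge1$ such that $|D_m|\le k$ for all $m\in\calM$, and $\sum_{m:\,x\in D_m}r_m\le1$ for all $x\in V$.}

\medskip
{\it (H2): If $\eta$ vanishes on $D_m$, then $m(\eta)=\eta$.}
\medskip

The bound 1 in (H1) only fixes the unit of time, and (H2) says that activity never appears spontaneously. The rates may vary arbitrarily from site to site, and the interactions may have any range. We want to know which rates of decay of activity are possible in such a system and, when $V$ is finite, how predictable the time of extinction is. We measure these as follows.

\begin{definition}\label{D1.1}
Let $N$ be a Poisson process on $\calM\times(0,\infty)$ with intensity $\lambda(\{m\}\times du)\equiv r_m\,du$. For $0\le s\le t$, let $X_{s,t}:S^V\to S^V$ be obtained by applying, in chronological order, all maps $m$ with $(m,u)\in N$ and $u\in(s,t]$. (Only finitely many of them affect any given site, see Lemma \ref{L3.1}.) We let
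\[
\theta_x(t)\equiv\bbP\big(X_{0,t}(\xi)(x)\ne0\text{ for some }\xi\in S^V\big)\qquad\text{and}\qquad\theta(t)\equiv\sup_{x\in V}\theta_x(t).
\]
If $V$ is finite, the {\it extinction time} is $T\equiv\inf\{t\,|\,X_{0,t}(\xi)=0\text{ for all }\xi\in S^V\}$.
\end{definition}

{\it Remarks.} 1. The function $\theta$ is non-increasing because $X_{0,s+t}=X_{s,s+t}\circ X_{0,s}$. Also $\theta(t)\ge e^{-t}$, since a site may be left untouched until time $t$.
\smallskip

2. The system is {\it attractive} if $S$ is partially ordered, with least element $0$ and a greatest element, and all $m$ preserve order. Then $\theta_x(t)$ is the usual density at $x$ of the process started from the greatest configuration, and $T$ is the extinction time of that process.
\smallskip

3. The system is {\it cancellative} if $S=\bbZ/2\bbZ$ and all $m$ are linear, as for branching annihilating random walks \cite{Gr}. Then $\xi\mapsto X_{0,t}(\xi)(x)$ is a linear form, so $\theta_x(t)$ is twice the density at $x$ of the process started from the uniform product measure.
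\smallskip

The classical theorem on possible rates of decay was proved by Holley \cite{Ho} in 1985. It concerns translation invariant, finite range, attractive spin systems on $\bbZ^d$, absorbing or not, and says that convergence to equilibrium faster than $t^{-d}$ must be exponential. Aizenman and Holley \cite{AH} gave a shorter proof, and the result is a basic tool in the study of Glauber dynamics \cite{MO}. In the absorbing case the argument is as follows. If a site is active at time $2t$, then some site within distance $Ct$ of it was active at time $t$. Independently of this, the site must be active in the process restarted at time $t$ from the greatest configuration. Up to an exponentially small error, this gives
\begin{equation}\label{1.2}
\theta(2t)\le Ct^d\,\theta(t)^2.
\end{equation}
The factor $t^d$ is the volume of the base of a light cone. The criterion therefore weakens as $d$ grows, and on trees or expanders it gives no polynomial threshold at all. By contrast, the mean-field equation $\rho'=-\rho^2$ suggests that the fastest non-exponential decay should be $t^{-1}$ in any geometry.

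Much more is known for {\it additive} systems such as the contact process. There activity travels along single paths, so duality and the methods of percolation theory apply, and they give mean-field bounds and sharp transitions on general transitive graphs or groups \cite{AB,AJ,CS}. Cooperative systems have no such paths, and their duals are much harder to use (see \cite{LS}). Bezuidenhout and Gray \cite{BG} studied survival from finite sets for general attractive systems on $\bbZ^d$. Exponential decay inside the subcritical phase on $\bbZ^d$ was proved by Hartarsky \cite{Ha} in discrete time and by B\'erard, Dembin, Mar\^ech\'e \cite{BDM} in continuous time, with the decision tree method of Duminil-Copin, Raoufi, Tassion \cite{DRT}. At the boundary of that phase we know of no general lower bound better than Holley's.

For finite systems, the extinction time of the subcritical contact process was shown to be logarithmic in $|V|$ on intervals by Durrett and Liu \cite{DL}, and on other graphs by Lalley and Su \cite{LaSu} and Mourrat and Valesin \cite{MV}. These works use additivity and determine the order of magnitude or the leading term of $T$. Cutoff with a bounded window on arbitrary graphs of bounded degree was proved by Lubetzky and Sly \cite{LuSl} for a different process, the Ising model at sufficiently high temperature.

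We show here that for absorbing systems the base of the light cone in \eqref{1.2} can be replaced by its height. That is, $t^d$ can be replaced by $t$, whatever the geometry. Our main result is the following.

\begin{theorem}\label{T1.2}
Assume (H1), (H2), and let $K\equiv89k^3$.

(i) The limit $\gamma\equiv\lim_{t\to\infty}-\frac1t\log\theta(t)\in[0,1]$ exists, and
\begin{equation}\label{1.3}
\gamma=\sup_{t>0}\,\frac1t\log\frac1{K(1+t)\theta(t)}.
\end{equation}
In particular, either $\gamma>0$ or
\begin{equation}\label{1.4}
\theta(t)\ge\frac1{K(1+t)}\qquad\text{for all }t\ge0.
\end{equation}

(ii) We have $\gamma>0$ if and only if there is $\tau>0$ with
\begin{equation}\label{1.5}
K(1+\tau)\theta(\tau)\le\tfrac12.
\end{equation}
For any such $\tau$ and all $t\ge0$,
\[
\frac{e^{-\gamma t}}{K(1+2\tau)}\le\theta(t)\le2^{1-t/\tau}.
\]

(iii) If \eqref{1.5} holds and $V$ is finite, then there is $t_*$ with $\bbP(T>t_*)=\frac12$. It satisfies
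\[
\frac12\log\frac{|V|}{2k}\le t_*\le\tau\log_2(4|V|),
\]
and for all $s\ge0$,
\begin{equation}\label{1.6}
\bbP(|T-t_*|>s)\le8\cdot2^{-s/\tau}.
\end{equation}
\end{theorem}

{\it Remarks.} 1. The bound \eqref{1.4} is optimal up to the value of $K$. Coalescing random walks on $\bbZ^d$ satisfy the hypotheses with $k=2$, and Bramson and Griffeath \cite{BrGr} showed that for them $\theta(t)$ is of order $t^{-1}$ when $d\ge3$ and of order $t^{-1}\log t$ when $d=2$. On $\bbZ$ our threshold is the same as Holley's, and we do not know whether it can be improved there.
\smallskip

2. By (i), $\int_0^\infty\theta(t)\,dt<\infty$ already implies exponential decay. So $\theta$ is never comparable to $t^{-a}$ with $a>1$.
\smallskip

3. For attractive systems, $\bbP(T>t)$ is the worst-case total variation distance from equilibrium at time $t$. Thus (iii) gives cutoff with a bounded window along any sequence of such systems with $|V|\to\infty$ and fixed $k,\tau$. The window cannot be smaller in general, since for independent deaths $T$ is a maximum of independent exponential variables.
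\smallskip

4. The supremum in the definition of $\theta$ cannot be replaced by an average. If sites die independently, at rates $r_x\in(0,1)$ distributed with density $ar^{a-1}$, then the average of $\theta_x(t)$ is of order $t^{-a}$, and $a>0$ is arbitrary.
\smallskip

5. Unlike Holley's argument, ours uses (H2) in an essential way. We make no claim about systems without an absorbing state.
\smallskip

Theorem \ref{T1.2} follows from an inequality for arbitrary local events. For $s,t\ge0$ let
\[
\Theta(s,t)\equiv\theta(s)+\int_s^{s+t}\theta(u)\,du.
\]

\begin{theorem}\label{T1.3}
Assume (H1), (H2). Let $\calA\subseteq S^V$ depend on finitely many coordinates, and let $p(t)\equiv\bbP(X_{0,t}(\xi)\in\calA\text{ for some }\xi\in S^V)$. Then for all $s,t\ge0$,
\begin{equation}\label{1.7}
p(s+t)\,\big(1-p(t)\big)\le88k^3\,\Theta(s,t)\;p(t)\,\big(1-p(s+t)\big).
\end{equation}
\end{theorem}

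In other words, waiting for an additional time $s$ multiplies the odds of the event by at most $88k^3\Theta(s,t)$. When $\theta$ is integrable, $p$ therefore passes from near 1 to near 0 within a time that does not depend on $\calA$.

There is also a version for probabilistic cellular automata. Let each $x\in V$ have a set of inputs $P_x\subseteq V$ with $|P_x|\le k$. Let $\phi_{n,x}:S^{P_x}\to S$ $(n\ge1,\ x\in V)$ be independent random functions, with laws depending only on $x$ and with $\phi_{n,x}(0)=0$. The automaton evolves by $\eta_n(x)=\phi_{n,x}(\eta_{n-1}|_{P_x})$, and we define $X_{s,t}$, $\theta$, and $p$ as above, for integer times.

\begin{theorem}\label{T1.4}
(i) For such an automaton, \eqref{1.7} holds for all integers $s\ge0$ and $t\ge1$, with $88k^3\Theta(s,t)$ replaced by $k\sum_{n=s}^{s+t-1}\theta(n)$.

(ii) Either $\theta$ decays exponentially or $\theta(t)\ge\frac1{(k+1)t}$ for all $t\ge1$.
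\end{theorem}

We next apply Theorem \ref{T1.2} to phase transitions. For this we add an assumption which holds for all attractive spin systems of finite range, after their flips are written as local maps.

\medskip
{\it (H3): We have $S=\{0,1\}$, all maps preserve order, and $\calM$ is the disjoint union of $\calM_+$ and $\calM_-$, where $m(\eta)\ge\eta$ for $m\in\calM_+$ and $m(\eta)\le\eta$ for $m\in\calM_-$.}
\medskip

For $\mu\in(0,1]$ we multiply all rates in $\calM_-$ by $\mu$, and write $\theta_\mu,\gamma_\mu$ for the resulting $\theta,\gamma$. The critical value is
\[
\mu_c\equiv\inf\Big(\big\{\mu\in(0,1]\,\big|\,\lim_{t\to\infty}\theta_\mu(t)=0\big\}\cup\{1\}\Big).
\]
The restriction $\mu\le1$ is only a normalization. For transitive systems, $\mu_c$ is the threshold for triviality of the upper invariant measure.

\begin{theorem}\label{T1.5}
Assume (H1)--(H3).

(i) If $\mu\in(\mu_c,1]$, then $\gamma_\mu>0$.

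(ii) If $\mu_c>0$, then $\theta_{\mu_c}(t)\ge\frac1{K(1+t)}$ for all $t\ge0$.
\end{theorem}

{\it Remark.} Part (ii) is the mean-field bound $\delta\le1$ on the critical exponent in $\theta_{\mu_c}(t)\approx t^{-\delta}$. Part (i) is a version for general $V$ of the sharpness theorems in \cite{BDM,Ha}, and its proof follows their strategy.

\begin{proof}
Part (i) is proved in the Appendix. For (ii), take the Poisson process for $\mu=1$, give its points independent uniform labels in $[0,1]$, and retain a point with map in $\calM_-$ if its label is at most $\mu$. This coupling shows that $\theta_\mu$ is non-increasing in $\mu$. By Lemma \ref{L3.1}(i) below, the expected number of points on chains in $(0,t]$ leading to a given site is at most $e^{kt}$. Hence $|\theta_\mu(t)-\theta_{\mu'}(t)|\le e^{kt}|\mu-\mu'|$. If $\mu<\mu_c$, then $\gamma_\mu=0$ and \eqref{1.4} holds for $\theta_\mu$. Now let $\mu\uparrow\mu_c$.
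\end{proof}

Since \eqref{1.5} involves a single time, it passes from a graph to all graphs that look like it locally. To illustrate this, fix $0=b_0\le b_1\le\dots\le b_\Delta$ and $d_0\ge\dots\ge d_\Delta\ge d_{\Delta+1}=0$. On a graph with degrees at most $\Delta$, let a vertex with $j$ active neighbors become active at rate $b_j$ and inactive at rate $\mu d_j$. This includes the contact, quadratic contact, and threshold contact processes. The process is generated by the maps that activate $x$ if it has at least $j\ge1$ active neighbors, at rates $b_j-b_{j-1}$, and those that deactivate $x$ if it has at most $j\ge0$ active neighbors, at rates $\mu(d_j-d_{j+1})$. So (H1)--(H3) hold with $k=\Delta+1$, once time is scaled to make $k(b_\Delta+d_0)\le1$.

\begin{theorem}\label{T1.6}
Let $G$ be an infinite connected transitive graph of degree $\Delta$. Let $G_n$ be graphs such that for each $R$ and all large $n$, every ball of radius $R$ in $G_n$ is isomorphic, as a rooted graph, to the ball of radius $R$ in $G$. Then the following hold for the above processes.

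(i) We have $\liminf_n\gamma_\mu(G_n)\ge\gamma_\mu(G)$ for each $\mu$, and $\limsup_n\mu_c(G_n)\le\mu_c(G)$.

(ii) If the $G_n$ are finite and $\mu\in(\mu_c(G),1]$, then there is $\tau$ such that the conclusions of Theorem \ref{T1.2}(iii) hold on $G_n$ for all large $n$.
\end{theorem}

{\it Remark.} Thus there is cutoff with a bounded window throughout the subcritical phase, on tori as well as on regular graphs of growing girth.

\begin{proof}
By Lemma \ref{L3.1}, the state of a vertex at time $t$ is determined by the maps supported in the ball of radius $2j$ around it, unless a chain of length $j$ in $(0,t]$ leads to the vertex. This exceptional event is determined by the same maps and has probability at most $(kt)^j/j!$. Hence $\theta(t)$ for $G_n$ converges to $\theta(t)$ for $G$, for each $t$ and $\mu$. The first claim in (i) now follows from \eqref{1.3}. If $\mu>\mu_c(G)$, then Theorem \ref{T1.5}(i) gives $\tau$ for which \eqref{1.5} holds strictly on $G$, and so it holds on $G_n$ for large $n$. This proves the remaining claims.
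\end{proof}

We close this section with an outline of the proof of Theorem \ref{T1.3}. As in Holley's argument, we compare the event at time $s+t$ with the same event for the system restarted at time $s$. Their indicators $g$ and $h$ satisfy $g\le h$, so it is enough to show that they are weakly correlated. We expand $h$ in martingale increments, one for each update, going {\it backward} in time. An increment can correlate with $g$ only when its update meets an active site. This is a rare event, and it is independent of the increment because it is decided by earlier updates. Within one time step the increments remain orthogonal after they are restricted to these rare events, so we lose only the number of time steps.

The use of small probabilities of reading a variable comes from the theory of randomized decision trees \cite{BSW,OSSS,SS}, extended to Poisson processes in \cite{LPY}. In the inequalities of \cite{OSSS,SS} these probabilities are multiplied by the total influence or the Fourier degree, and for cooperative systems neither is known to be of order $t$. Section \ref{S2} carries out our argument in discrete time, where it is very short. In Section \ref{S3} we pass to continuous time, with time steps replaced by generations of updates. Theorem \ref{T1.2} is deduced in Section \ref{S4}, and the Appendix contains the proof of Theorem \ref{T1.5}(i).

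\section{Correlation Bounds for Cellular Automata}\label{S2}

Here we prove Theorem \ref{T1.4}(i). Both in discrete and in continuous time, we fix $\calA,s,t$ and let
\begin{equation}\label{2.1}
g\equiv\one\{X_{0,s+t}(\xi)\in\calA\text{ for some }\xi\},\qquad h\equiv\one\{X_{s,s+t}(\xi)\in\calA\text{ for some }\xi\}.
\end{equation}

\begin{lemma}\label{L2.1}
If $\Cov(g,h)^2\le B\Var g\,\Var h$ for some $B\ge0$, then
\[
p(s+t)\big(1-p(t)\big)\le B\,p(t)\big(1-p(s+t)\big).
\]
\end{lemma}

\begin{proof}
We have $\bbE g=p(s+t)$ and $\bbE h=p(t)$. Moreover, $g\le h$ because $X_{0,s+t}=X_{s,s+t}\circ X_{0,s}$. Thus $\Cov(g,h)=p(s+t)(1-p(t))$. If this vanishes there is nothing to prove, and otherwise we divide the hypothesis by it.
\end{proof}

Theorem \ref{T1.4}(i) is therefore a consequence of the next lemma.

\begin{lemma}\label{L2.2}
For an automaton as in Theorem \ref{T1.4},
\[
\Cov(g,h)^2\le k\sum_{n=s}^{s+t-1}\theta(n)\,\Var g\,\Var h.
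\]
\end{lemma}

\begin{proof}
The variable $h$ depends on finitely many of the $\phi_{n,x}$ with $s<n\le s+t$. List them as $\psi_i=\phi_{n_i,x_i}$ $(i=1,\dots,M)$ with $n_1\le\dots\le n_M$, and let
\[
h_i\equiv\bbE[h\,|\,\psi_i,\dots,\psi_M]-\bbE[h\,|\,\psi_{i+1},\dots,\psi_M].
\]
The $h_i$ are orthogonal and sum to $h-\bbE h$. Each $h_i$ depends only on $\psi_i,\dots,\psi_M$, and its integral over $\psi_i$ vanishes.

Let $R_i$ be the event that $X_{0,n_i-1}(\xi)$ has an active site in $P_{x_i}$ for some $\xi$. It is determined by the $\phi_{n,x}$ with $n<n_i$, and $\bbP(R_i)\le k\theta(n_i-1)$. Outside $R_i$ the function $\psi_i$ is only evaluated at $0$, so $g\one_{R_i^c}$ does not depend on $\psi_i$. Integrating over $\psi_i$ first, we get $\bbE[g\one_{R_i^c}h_i]=0$. Hence
\[
\Cov(g,h)=\sum_{n=s+1}^{s+t}\bbE[gY_n],\qquad\text{where }Y_n\equiv\sum_{i:\,n_i=n}\one_{R_i}h_i.
\]
For a fixed $n$, the family of the $R_i$ with $n_i=n$ is independent of the family of the $h_i$ with $n_i=n$. It follows that $\bbE Y_n=0$ and
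\[
\bbE Y_n^2=\sum_{i:\,n_i=n}\bbP(R_i)\,\bbE h_i^2\le k\theta(n-1)\sum_{i:\,n_i=n}\bbE h_i^2.
\]
Two applications of the Cauchy--Schwarz inequality now give
\[
|\Cov(g,h)|\le(\Var g)^{1/2}\sum_n\|Y_n\|_2\le(\Var g)^{1/2}\Big(k\sum_{n=s+1}^{s+t}\theta(n-1)\Big)^{1/2}\Big(\sum_i\bbE h_i^2\Big)^{1/2},
\]
and the last sum is $\Var h$.
\end{proof}

\section{Correlation Bounds in Continuous Time}\label{S3}

We now turn to Theorem \ref{T1.3}. It does not follow from Section \ref{S2} by discretizing time, because the bound in Lemma \ref{L2.2} diverges as the time step shrinks. Instead, we will sort the updates by the length of the longest sequence of updates leading to them.

For $z=(m,u)$ we write $D(z)\equiv D_m$ and $t(z)\equiv u$. Almost surely, all points of the Poisson processes below have distinct times. A {\it chain} of length $j\ge1$ {\it leading to} $B\subseteq V$ is a sequence of points $z_1,\dots,z_j$ with increasing times such that $D(z_i)\cap D(z_{i+1})\ne\emptyset$ for $i<j$ and $D(z_j)\cap B\ne\emptyset$. The following facts about the graphical construction are standard (see, e.g., \cite{Sw}).

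\begin{lemma}\label{L3.1}
Let $|B|\le k$ and $0\le s\le t$, and consider chains with times in $(s,t]$ leading to $B$.

(i) In a Poisson process with intensity $a\lambda$, the expected number of such chains of length $j$ is at most $(ak(t-s))^j/j!$.

(ii) The values of $X_{s,t}(\xi)$ on $B$ depend only on $\xi$ and on the points of $N$ that lie on such chains.

(iii) There is a set $C\subseteq V$, determined by the points of $N$ with times in $(s,t]$, such that $X_{s,t}(\xi)$ vanishes on $B$ whenever $\xi$ vanishes on $C$. If all such chains in $N$ have length at most $j$, then $|C|\le k^{j+1}$.
\end{lemma}

\begin{proof}
By (H1), the maps whose supports meet a given set of at most $k$ sites have total rate at most $k$. Summing over $z_j,z_{j-1},\dots,z_1$ in this order and integrating over the ordered times gives (i). So there are almost surely finitely many such chains.

Next trace a site $x\in B$ backward from time $t$. If no point with time in $(s,t]$ has $x$ in its support, then the state of $x$ is $\xi(x)$. Otherwise let $z$ be the last such point. The state of $x$ is then a function of the states on $D(z)$ just before time $t(z)$, and it is $0$ if these are all $0$, by (H2). We repeat this for each site in $D(z)$. The procedure meets only points on chains leading to $B$, which proves (ii). It branches into at most $k$ sites at each step and stops after at most $j$ steps. We let $C$ be the set of sites at which it stops.
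\end{proof}

We will use two identities for Poisson processes. The first is the Mecke formula
\[
\bbE\sum_{z\in N}F(z,N)=\int\bbE F(z,N\cup\{z\})\,\lambda(dz),
\]
valid when $F\ge0$ or the right hand side converges absolutely. For the second, let $F$ be a bounded measurable function of $N$, and define
\[
\nabla_zF\equiv F(N\cup\{z\})-F(N),\qquad\partial_zF\equiv\bbE\big[\nabla_zF\,\big|\,\text{points of $N$ with times}>t(z)\big].
\]
We take the version of $\partial_zF$ obtained by integrating out the remaining points. The covariance identity of Last and Penrose \cite[Theorem 1.5]{LP}, applied with the points ordered by decreasing time, states that for any two such functions,
\begin{equation}\label{3.1}
\Cov(F,F')=\int\bbE[\partial_zF\,\partial_zF']\,\lambda(dz)=\int\bbE[\nabla_zF\,\partial_zF']\,\lambda(dz).
\end{equation}
In particular, $\Var F=\int\bbE(\partial_zF)^2\lambda(dz)$, and the integrals over $z$ in \eqref{3.1} converge absolutely.

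Fix $s,t\ge0$ and let $Z\equiv\calM\times(s,s+t]$. Let $N^*$ be an independent copy of $N$, which has no effect on the dynamics. For $z\in Z$ we define two objects.
\begin{itemize}
\item $R_z$ is the event that for some $\xi$, the process started from $\xi$ at time $0$ has an active site in $D(z)$ just before time $t(z)$.
\item The {\it generation} $n(z)$ is the maximal length of a chain in $N\cup N^*$, with times in $(s,t(z))$, leading to $D(z)$. It is $0$ if there is no such chain.
\end{itemize}
Both depend only on points with times less than $t(z)$.

\begin{lemma}\label{L3.2}
There are numbers $w_j>0$ $(j\ge0)$ such that $\sum_jw_j\le22k^2\Theta(s,t)$ and
\begin{equation}\label{3.2}
\sum_{j\ge0}\frac{\bbP(R_z,\ n(z)=j)}{w_j}\le2k\qquad\text{for all }z\in Z.
\end{equation}
\end{lemma}

\begin{proof}
Let $M\equiv22k^2$ and
\[
w_j\equiv\theta(s+j/M)\,\one\{j\le Mt\}+2^{-j}\theta(s).
\]
Since $\theta$ is non-increasing, $\sum_jw_j\le3\theta(s)+M\int_s^{s+t}\theta(u)\,du\le M\Theta(s,t)$.

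Let $z\in Z$ and $u\equiv t(z)-s\in(0,t]$. We have $\bbP(R_z)\le k\theta(s+u)$, and $w_j\ge\theta(s+u)$ for $j\le Mu$. So these $j$ contribute at most $k$ to \eqref{3.2}.

For $j>Mu$, let $C$ be the set from Lemma \ref{L3.1}(iii) for $B=D(z)$ and the time interval $(s,t(z))$. On $R_z$, some $X_{0,s}(\xi)$ has an active site in $C$. The pair $(C,n(z))$ is independent of $X_{0,s}$, and $|C|\le k^{n(z)+1}$ because chains in $N$ are also chains in $N\cup N^*$. Lemma \ref{L3.1}(i) with $a=2$ and the bound $j!\ge(j/e)^j$ now give
\[
\bbP(R_z,\ n(z)=j)\le k^{j+1}\theta(s)\frac{(2ku)^j}{j!}\le k\theta(s)\Big(\frac{2ek^2u}j\Big)^j\le k\theta(s)4^{-j}.
\]
As $w_j\ge2^{-j}\theta(s)$, these $j$ contribute at most $k\sum_{j\ge1}2^{-j}=k$.
\end{proof}

The main estimate of the paper is the following.

\begin{lemma}\label{L3.3}
With $g,h$ from \eqref{2.1} we have $\Cov(g,h)^2\le88k^3\Theta(s,t)\Var g\,\Var h$.
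\end{lemma}

\begin{proof}
The variable $h$ depends only on $N\cap Z$, so $\partial_zh=0$ for $z\notin Z$. If $z\in Z$ and $R_z$ fails, then by (H2) adding $z$ to $N$ does not change the trajectory from any $\xi$, so $\nabla_zg=0$. Thus with $W_z\equiv\one_{R_z}\partial_zh$ we obtain from \eqref{3.1}
\begin{equation}\label{3.3}
\Cov(g,h)=\int_Z\bbE[\nabla_zg\,W_z]\,\lambda(dz).
\end{equation}
It suffices to prove the desired bound for the integral over $Z'\equiv\calM'\times(s,s+t]$, with an arbitrary finite $\calM'\subseteq\calM$.

We first symmetrize this integral. Let $\epsilon_z\equiv1$ for $z\in N$ and $\epsilon_z\equiv-1$ for $z\in N^*$, and let
\[
Y\equiv\sum_{z\in(N\cup N^*)\cap Z'}\epsilon_zW_z.
\]
Each $W_z$ is a function of $N$ that does not depend on points with time equal to $t(z)$. The Mecke formula and the independence of $N^*$ from $N$ therefore give
\[
\bbE\Big[g\sum_{z\in N\cap Z'}W_z\Big]=\int_{Z'}\bbE[g(N\cup\{z\})W_z]\,\lambda(dz),\qquad
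\bbE\Big[g\sum_{z\in N^*\cap Z'}W_z\Big]=\int_{Z'}\bbE[gW_z]\,\lambda(dz).
\]
Subtracting these shows that the integral over $Z'$ in \eqref{3.3} equals $\bbE[gY]$. The same computation with $1$ in place of $g$ shows that $\bbE Y=0$. Hence
\begin{equation}\label{3.4}
\Big|\int_{Z'}\bbE[\nabla_zg\,W_z]\,\lambda(dz)\Big|\le(\Var g)^{1/2}\,\|Y\|_2.
\end{equation}

Now write $Y=\sum_{j\ge0}Y_j$, where $Y_j$ collects the terms with $n(z)=j$. We claim that the terms of $Y_j$ are orthogonal. Condition on the points of $N$ with times at most $s$ and on the set $(N\cup N^*)\cap Z$. This fixes the generations, while the signs $\epsilon_z$ of the points of this set are independent and uniform on $\{-1,1\}$. Consider two such points $z,z'$ with $n(z)=n(z')$ and $t(z)<t(z')$.

The variables $\partial_zh$ and $\partial_{z'}h$ involve only points later than $z$, and $R_z$ involves only points earlier than $z$. So none of these depends on $\epsilon_z$. Moreover, $z$ does not lie on any chain in $N\cup N^*$ with times in $(s,t(z'))$ leading to $D(z')$. If it did, we could attach the part of this chain from $z$ onward to a longest chain defining $n(z)$, and obtain $n(z')\ge n(z)+1$. By Lemma \ref{L3.1}(ii), $R_{z'}$ does not depend on $\epsilon_z$ either. Therefore $\epsilon_zW_z\,\epsilon_{z'}W_{z'}$ has conditional mean zero, which proves the claim.

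Applying the Mecke formula to $N$ and to $N^*$, we thus get
\[
\bbE Y_j^2=2\int_{Z'}\bbE\big[(\partial_zh)^2\,\one_{R_z}\one\{n(z)=j\}\big]\lambda(dz)
=2\int_{Z'}\bbE(\partial_zh)^2\;\bbP(R_z,\ n(z)=j)\,\lambda(dz).
\]
The second equality holds because $\partial_zh$ depends only on points after time $t(z)$, while $R_z$ and $n(z)$ depend only on points before it. Lemma \ref{L3.2} and \eqref{3.1} now yield
\[
\|Y\|_2^2\le\Big(\sum_j\|Y_j\|_2\Big)^2\le\sum_jw_j\,\sum_j\frac{\bbE Y_j^2}{w_j}\le22k^2\Theta(s,t)\cdot4k\Var h.
\]
Together with \eqref{3.4}, this finishes the proof.
\end{proof}

Theorem \ref{T1.3} follows from Lemmas \ref{L3.3} and \ref{L2.1}.

\section{Decay Rates and Extinction Times}\label{S4}

It remains to deduce Theorems \ref{T1.2} and \ref{T1.4}(ii). We start with our replacement for \eqref{1.2}.

\begin{lemma}\label{L4.1}
For all $s,t\ge0$,
\begin{equation}\label{4.1}
\theta(s+t)\le K\Theta(s,t)\,\theta(t)\le K(1+t)\,\theta(s)\,\theta(t).
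\end{equation}
\end{lemma}

\begin{proof}
Theorem \ref{T1.3} with $\calA=\{\eta\,|\,\eta(x)\ne0\}$ gives
\[
\theta_x(s+t)\le88k^3\Theta(s,t)\,\theta_x(t)+\theta_x(s+t)\,\theta_x(t).
\]
On the right hand side we use $\theta_x(s+t)\le\theta(s)\le\Theta(s,t)$, and then we take the supremum over $x$. The second inequality in \eqref{4.1} holds because $\theta$ is non-increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.2}(i),(ii)]
Let $q(t)\equiv K(1+t)\theta(t)$. Iterating \eqref{4.1} gives $\theta(nt)\le q(t)^n$ for all integers $n\ge0$. Since $\theta$ is non-increasing, for each $t>0$ we obtain
\[
\liminf_{u\to\infty}-\frac1u\log\theta(u)\ge\frac1t\log\frac1{q(t)}.
\]
As $t\to\infty$, the right hand side has the same upper limit as $-\frac1t\log\theta(t)$. So the limit $\gamma$ exists and satisfies \eqref{1.3}, and $\gamma\in[0,1]$ because $e^{-t}\le\theta(t)\le1$. If $\gamma=0$, then \eqref{1.3} gives \eqref{1.4}.

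If $\gamma>0$, then $q(t)\to0$, so \eqref{1.5} holds for some $\tau$. Conversely, \eqref{1.5} and \eqref{4.1} give
\begin{equation}\label{4.2}
\theta(s+\tau)\le\tfrac12\theta(s)\qquad\text{for all }s\ge0,
\end{equation}
and so $\theta(t)\le2^{1-t/\tau}$ and $\gamma>0$. By \eqref{4.2} we also have $\int_s^\infty\theta(u)\,du\le2\tau\theta(s)$, whence
\begin{equation}\label{4.3}
\Theta(s,t)\le(1+2\tau)\theta(s)\qquad\text{for all }s,t\ge0.
\end{equation}
Thus \eqref{4.1} shows that the function $K(1+2\tau)\theta$ is submultiplicative. Evaluating it at $nt$ and letting $n\to\infty$ yields $e^{-\gamma t}\le K(1+2\tau)\theta(t)$.
\end{proof}

For the lower bound on $t_*$ we will need a simple second moment estimate.

\begin{lemma}\label{L4.2}
If $V$ is finite, then $\bbP(T\le t)\le ke^{2t}/|V|$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $U$ be the number of sites that lie in the support of no point of $N$ with time in $(0,t]$. Then $T\le t$ implies $U=0$. Let $\rho_x\le1$ be the total rate of the maps whose supports contain $x$, and $\rho_{xy}$ that of the maps whose supports contain both $x$ and $y$. Then $\bbE U=\sum_xe^{-\rho_xt}\ge|V|e^{-t}$. The indicators of two sites $x\ne y$ being counted in $U$ have covariance
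\[
e^{-(\rho_x+\rho_y-\rho_{xy})t}\big(1-e^{-\rho_{xy}t}\big)\le e^{-\rho_xt}\rho_{xy}t,
\]
and $\sum_y\rho_{xy}\le k$. So $\Var U\le(1+kt)\bbE U\le ke^t\,\bbE U$, and Chebyshev's inequality gives $\bbP(U=0)\le ke^t/\bbE U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.2}(iii)]
Take $\calA=\{\eta\,|\,\eta\ne0\}$, so that $p(t)=\bbP(T>t)$. We have $p(0)=1$ and $p(t)\le|V|\theta(t)\le|V|2^{1-t/\tau}$. Also, $p$ is continuous because $T$ is the time of a point of $N$. Hence $t_*$ exists and $t_*\le\tau\log_2(4|V|)$. The lower bound on $t_*$ follows from Lemma \ref{L4.2}.

Since \eqref{1.6} is trivial for $s<\tau$, let $s\ge\tau$. By \eqref{4.2} we have $\theta(s)\le4\cdot2^{-s/\tau}\theta(\tau)$, and \eqref{1.5} gives $K(1+2\tau)\theta(\tau)\le1$. These and \eqref{4.3} show that $88k^3\Theta(s,t)\le4\cdot2^{-s/\tau}$ for all $t$. Now \eqref{1.7} with $t=t_*$ yields
\[
\bbP(T>t_*+s)\le4\cdot2^{-s/\tau}.
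\]
If $s\le t_*$, then \eqref{1.7} with $t=t_*-s$ yields the same bound for $\bbP(T\le t_*-s)$, and if $s>t_*$, then this probability is $0$. This proves \eqref{1.6}.
\end{proof}

Finally, in discrete time Theorem \ref{T1.4}(i) and the proof of Lemma \ref{L4.1} give
\[
\theta(s+t)\le(kt+1)\theta(s)\theta(t)\le(k+1)t\,\theta(t)\,\theta(s).
\]
If $(k+1)t\,\theta(t)<1$ for some $t\ge1$, then iteration in $s$ shows that $\theta$ decays exponentially. This proves Theorem \ref{T1.4}(ii).

\appendix
\section*{Appendix. Sharpness of the Transition for Attractive Systems}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\setcounter{equation}{0}
\setcounter{theorem}{0}

We prove Theorem \ref{T1.5}(i), which is not covered by \cite{BDM,Ha} when $V$ is general. Averaging over the starting time in the next lemma is the idea of \cite{DRT}, as adapted to particle systems in \cite{BDM,Ha}. The iteration that follows is in the manner of Menshikov \cite{Me}. We assume (H1)--(H3) and write $\lambda_\mu$ for the intensity of $N$ at parameter $\mu$.

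\begin{lemma}\label{LA.1}
Let $0<\mu'<\mu''\le1$ and $t>0$, and assume that $\theta_{\mu'}(t/2)\le\frac12$. Then with $\Sigma\equiv\int_0^t\theta_{\mu'}(u)\,du$,
\[
\theta_{\mu''}(t)\le\theta_{\mu'}(t)\exp\Big(-\frac{(\mu''-\mu')t}{8k\Sigma}\Big).
\]
\end{lemma}

\begin{proof}
Fix $x\in V$. For $v\in[0,t]$, let $h^v$ be the indicator that $x$ is active at time $t$ in the process started from all ones at time $v$. Let $h\equiv h^0$ and
\[
f(\mu)\equiv\bbE_\mu h,\qquad I(\mu)\equiv\int\bbE_\mu|\nabla_zh|\,\lambda_\mu(dz).
\]

Let $\mu\in[\mu',\mu'']$ and $v\le t/2$. Since $h\le h^v$ and $\bbE_\mu h^v\le\frac12$, we have $\Cov(h,h^v)\ge\frac12f(\mu)$. The variable $\nabla_zh^v$ vanishes unless $v<t(z)\le t$ and the process started at time $v$ has an active site in $D(z)$ just before time $t(z)$. This event is independent of later points, so $|\partial_zh^v|\le k\theta_{\mu'}(t(z)-v)\one\{v<t(z)\le t\}$. We insert this into \eqref{3.1} and integrate over $v\in[0,t/2]$, to get
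\begin{equation}\label{A.1}
\frac t4f(\mu)\le k\Sigma\,I(\mu).
\end{equation}

Next we relate $I$ to the decrease of $f$. Take finite families $\calM_n\uparrow\calM$, and define $h_n$ and $I_n$ as $h$ and $I$, using only the maps in $\calM_n$. Let $F_n(a,b)$ be the mean of $h_n$ when the rates in $\calM_+$ and $\calM_-$ are multiplied by $a$ and $b$, respectively. As the total intensity up to time $t$ is finite, we may differentiate the series for $F_n$ term by term. This shows that $\partial_aF_n$ and $\partial_bF_n$ are the integrals of $\bbE\nabla_zh_n$ with respect to $\lambda$ over the points with maps in $\calM_+$ and $\calM_-$, respectively. By (H3), $\nabla_zh_n\ge0$ on the first set and $\nabla_zh_n\le0$ on the second. Hence at $(a,b)=(1,\mu)$,
\[
I_n(\mu)=\partial_aF_n-\mu\partial_bF_n.
\]
Multiplying both $a$ and $b$ by $c$ is the same as multiplying $t$ by $c$, and the density of the process started from all ones is non-increasing in time. So $\partial_aF_n+\mu\partial_bF_n\le0$ at $(1,\mu)$, and therefore $I_n(\mu)\le-2\partial_bF_n(1,\mu)$.

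We integrate this over any $[\alpha,\beta]\subseteq[\mu',\mu'']$ and let $n\to\infty$. By Lemma \ref{L3.1} we have $h_n\to h$ and $\nabla_zh_n\to\nabla_zh$ almost surely. Fatou's lemma, \eqref{A.1}, and monotonicity of $f$ then give
\[
f(\alpha)-f(\beta)\ge\frac12\int_\alpha^\beta I(\mu)\,d\mu\ge\frac{(\beta-\alpha)t}{8k\Sigma}\,f(\beta).
\]
Applying this along finer and finer partitions of $[\mu',\mu'']$, and then taking the supremum over $x$, proves the lemma.
\end{proof}

Now let $\mu\in(\mu_c,1]$ and pick $\mu_0\in(\mu_c,\mu)$, so that $\theta_{\mu_0}(t)\to0$. Choose $a_0\in(0,\frac12]$ so small that the numbers $a_n\equiv a_0^{3^n}$ satisfy $\sum_n32ka_n\log(1/a_n)\le\mu-\mu_0$. Then choose $t_0\ge1$ with $\theta_{\mu_0}(t_0)\le a_0$, and let
\[
t_{n+1}\equiv t_n/a_n,\qquad\mu_{n+1}\equiv\mu_n+32ka_n\log(1/a_n).
\]
We claim that $\theta_{\mu_n}(t_n)\le a_n$ for all $n$. If this holds for $n$, then $\theta_{\mu_n}(t_{n+1}/2)\le\frac12$ and
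\[
\int_0^{t_{n+1}}\theta_{\mu_n}(u)\,du\le t_n+a_nt_{n+1}=2a_nt_{n+1}.
\]
So Lemma \ref{LA.1} gives $\theta_{\mu_{n+1}}(t_{n+1})\le a_n\exp(-2\log(1/a_n))=a_{n+1}$, proving the claim.

Since $t_{n+1}a_{n+1}=a_n\cdot t_na_n$ and $\mu_n\le\mu$, it follows that $(1+t_n)\theta_\mu(t_n)\le2t_na_n\to0$. Hence \eqref{1.5} holds for $\theta_\mu$ with $\tau=t_n$ and $n$ large, and Theorem \ref{T1.2}(ii) shows that $\gamma_\mu>0$.

\end{document}
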